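\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Kol}{\mathrm{Kol}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Sharp distribution-free fluid limits of\\ many-server queues with reneging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work studies the fluid approximation of a first-come-first-served queue with $N$ servers and impatient customers. The service and patience times form independent i.i.d.\ sequences with arbitrary distributions, and the arrivals are arbitrary. Fluid equations are formulated in this generality and shown to have a unique solution. If the system starts empty and receives $n\ge N$ customers, then its measure-valued state differs from the fluid solution by $O(n/\sqrt N)$, uniformly over the whole path and in every $L^p$. The constant depends only on $p$, and the order is optimal for all $n$ and $N$. A corresponding bound holds for every initial state. As a consequence, the fluid limit theorem of Kang and Ramanan holds without densities, continuity or conditions on hazard rates.
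\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Consider a queue with $N$ identical servers that take customers in their order of arrival. Service times are i.i.d.\ with distribution $G^s$. Each customer also has a patience time, drawn independently from a distribution $G^r$, and leaves if service has not begun when that time runs out. For nonexponential distributions this system is rarely solvable, and it is usually replaced by a deterministic fluid model.

Such a model was proposed by Whitt \cite{Whitt}. Building on the work of Kaspi and Ramanan \cite{KasRam} on queues without reneging, Kang and Ramanan \cite[Theorem 3.6]{KR} proved that the measure-valued state, divided by $N$, converges to the solution of a system of fluid equations. They assume that $G^s$ and $G^r$ have densities, that the hazard rates are bounded or lower semicontinuous near the ends of the supports, and that the atoms of the limiting data satisfy a regularity condition. Zhang \cite{Zhang}, working with residual times, treated continuous $G^s$ and Lipschitz $G^r$. Walsh Zu\~niga \cite{WZ} allowed general $G^s$ and continuous $G^r$; these are the weakest distributional assumptions we have found for this model. The three formulations are compared in \cite{KP}, and a multiclass extension is given in \cite{PW}. General service distributions have also been treated when patience is infinite, by Reed \cite{Reed}, and when it is zero, by Wang and Chakraborty \cite{WC}.

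The laws of large numbers for the model with reneging are qualitative. Fluctuations of order $\sqrt N$ on a fixed time interval are known under further assumptions, for instance in the Markovian case \cite{MMR}, for exponential service \cite{LW}, and in the Halfin--Whitt regime \cite{MM}.

Here we remove the distributional assumptions and determine the worst-case order of the error. Let $\Delta$ be the largest distance on $[0,T]$ between the unscaled state and the fluid solution with the same arrivals and initial condition. Let $n\ge N$ bound the number of customers, let $N_0$ servers be busy initially, and let $U$ be the renewal function of $G^s$. The main result, Theorem~\ref{th-main}, is
\begin{equation}\label{intro}
 (\E\Delta^p)^{1/p}\le \alpha_p\Bigl(\sqrt n+\sqrt N\,\min\Bigl\{U(T),\frac{n}{N-N_0}\Bigr\}\Bigr),
\end{equation}
where $\alpha_p$ depends on $p$ alone. For an initially empty system the bound is $O(n/\sqrt N)$, whatever the distributions, the arrival pattern and the horizon. No deterministic approximation has a smaller worst-case order. For Poisson arrivals the same bound holds for the fluid model driven by the mean arrival function. In particular, if the arrival rate is $O(N)$, the error is $o(N)$ on all horizons $T=o(\sqrt N)$. In general this range of horizons cannot be enlarged.

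Three ingredients enter the proof. The first is a formulation of the fluid equations in which the customer's label is the independent variable. This gives a monotone scalar differential inclusion in the sense of Filippov \cite{Fil}, which remains meaningful at atoms of $G^r$. As in the virtual buffer of \cite{Zhang}, a customer's fate is decided when its turn comes. The second is a maximum principle for these equations, which develops the comparison argument in the uniqueness proof of \cite[Theorem 4.6]{KR}. The third is a pair of couplings that place the queue between two perturbations of an infinite-server system. Monotone couplings for impatient customers appear in \cite{BE}, and artificial jobs that keep servers busy are used in \cite{GG}. The main estimate is Lemma~\ref{lem-cover}, which controls how many jobs must be added or removed. It adapts the averaging argument of Garsia, Rodemich and Rumsey \cite{GRR}. It avoids the supremum of the infinite-server fluctuations, which would cost a logarithmic factor.

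We keep the assumption that service and patience times are independent. Remark~\ref{rem-dep} shows that \eqref{intro} fails for the natural fluid model without it. The best value of $\alpha_p$ is not determined.

\subsection{Outline of the paper}

Section~\ref{sec-model} describes the model and puts its dynamics in the form that suggests the fluid equations. These equations and the main results are stated in Section~\ref{sec-main}. Section~\ref{sec-det} contains the deterministic estimates. The randomness of the patience times is treated in Section~\ref{sec-pat}, and that of the service times in Section~\ref{sec-serv}. Section~\ref{sec-proofs} completes the proofs. Appendix~\ref{app} shows that, when densities exist, our fluid solution is the one in \cite{KR}.

\subsection{Notation and terminology}

A horizon $T<\infty$ is fixed, and $\|f\|_T=\sup_{t\in[0,T]}|f(t)|$. For nondecreasing $f$, let $f^{-1}(k)=\inf\{t\in[0,T]:f(t)\ge k\}$, with $\inf\emptyset=\infty$. A finite measure $\rho$ on $[0,T]$ is identified with the function $\rho(t)=\rho[0,t]$. For a finite signed measure $\mu$ on $[0,\infty)$, write $\langle f,\mu\rangle=\int f\,d\mu$ and $\|\mu\|_\Kol=\sup_x|\mu[0,x]|$.

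We abbreviate $G=G^s$, $\bar G=1-G$ and $\bar G^r=1-G^r$. Service times are positive, so $G(0)=0$. Set
\[
 G*f(t)=\int_{(0,t]}f(t-s)\,dG(s),\qquad
 \cL\rho(t)=\rho(t)-G*\rho(t)=\int_{[0,t]}\bar G(t-s)\,\rho(ds).
\]
Thus $\cL\rho(t)$ is the mean number of jobs present at $t$ if jobs are started according to $\rho$. The renewal function $U=\sum_{k\ge0}G^{*k}$ is finite and satisfies $\cL U=1$. By iteration, for bounded measurable $g$ and a constant $b\ge0$,
\begin{equation}\label{renew}
 g\le b+G*g\ \text{ on }[0,T]\quad\Longrightarrow\quad g\le bU\ \text{ on }[0,T].
\end{equation}

The relation $a\lesssim b$ means $a\le\alpha b$ for a universal constant $\alpha$. For a random variable $Y$, the relation $Y\prec b$ means that $\|Y^+\|_{L^p}\le\alpha b$ for every $p\in[1,\infty)$, with $\alpha$ depending only on $p$. We use two standard inequalities (see \cite{Burk}). By Burkholder's inequality, for $1<q<\infty$, the terminal value of a martingale started at zero and the square root of the sum of its squared increments have comparable $L^q$ norms, with constants depending only on $q$. By Rosenthal's inequality, independent variables with $|Y_l|\le1$ satisfy
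\begin{equation}\label{ros}
 \Bigl|\sum_l(Y_l-\E Y_l)\Bigr|\prec\Bigl(1+\sum_l\E|Y_l|\Bigr)^{1/2}.
\end{equation}

\section{Description of the model and its dynamics}\label{sec-model}

\subsection{Primitive data}

Let $G$ be any distribution on $(0,\infty]$ and $G^r$ any distribution on $[0,\infty]$. Let $H^s$ and $H^r$ be the right ends of their supports, and let $r$ have law $G^r$.

\emph{Input data} are a collection $(N,E,Q_0,\nu_0,\eta_0)$ of the following kind. The number of servers is $N>0$. The cumulative arrival function $E$ is nondecreasing and right-continuous, with $E(0)=0$. The measure $\nu_0$ on $[0,H^s)$ has mass $N_0\le N$ and gives the ages of the services in progress at time $0$. The finite measure $\eta_0$ on $[0,H^r)$ is the potential queue of \cite{KR}. It gives the times since arrival of the earlier customers whose patience has not expired, whether or not they are still waiting. The youngest $Q_0\le\langle1,\eta_0\rangle$ of these are waiting, and $Q_0=0$ unless $N_0=N$.

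The data are \emph{discrete} if $N$, $E$ and $Q_0$ are integer-valued and $\nu_0,\eta_0$ are sums of unit masses. Batch arrivals are allowed. Random data are handled by conditioning on them.

Label the waiting and future customers in order of arrival by $x\in(0,A(T)]$, where
\[
 A(s)=Q_0+E(s)\quad(s\ge0),\qquad A(s)=\bigl(Q_0-\eta_0[0,-s)\bigr)^+\quad(s<0).
\]
Label $x$ arrives at time $\zeta(x)=\inf\{s\le T:A(s)\ge x\}$, which may be negative. Put $a(x)=\zeta(x)^+$ and
\begin{equation}\label{def-pi}
 \pi(x,t)=\PP\bigl(\zeta(x)+r\ge t\mid \zeta(x)+r>0\bigr),\qquad 0\le t<\infty .
\end{equation}
Set $\pi(x,t)=0$ if $x>A(T)$ or $t=\infty$. Then $\pi(x,\cdot)$ is nonincreasing, and it equals $1$ on $[0,a(x)]$ when $x\le A(T)$.

For discrete data, customer $j$ carries the labels in $(j-1,j]$ and has a \emph{deadline} $d_j$ with $\PP(d_j\ge t)=\pi(j,t)$. The other members of the potential queue have deadlines defined in the same way. An initial service of age $x$ lasts beyond time $t$ with probability $\bar G(x+t)/\bar G(x)$. The $k$th service begun after time $0$ has length $v_k$, with law $G$. All these variables are independent. Attaching the $v_k$ to services instead of customers does not change the law of the system.

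Service is nonidling and in order of arrival. A customer reneges at its deadline unless its service starts at or before that time. If $G^r$ is continuous, ties have probability zero and this is the model of \cite{KR}.

\subsection{State descriptor}

Let $X(t)$ and $Q(t)$ be the numbers of customers in the system and in the queue. Let $K(t)$, $D(t)$ and $R(t)$ count the service starts, service completions and reneging customers in $(0,t]$. The measure $\nu_t$ has a unit mass at the age of each service in progress. The measure $\eta_t$ has a unit mass at the time since arrival of each customer who has arrived by $t$ and whose deadline exceeds $t$.

Finally, let $c(t)$ be the number of servers not occupied at time $t$ by an initial service. It is nondecreasing and right-continuous, and $N-N_0\le c\le N$.

\subsection{A characterization of the dynamics}

Let $\varphi_1,\varphi_2,\dots$ be nondecreasing right-continuous functions from $\mathbb R$ to $[0,1]$ that vanish on $(-\infty,0]$. Examine the customers $j=1,\dots,A(T)$ in turn. Suppose that $k-1$ customers have been accepted before $j$, with starting times $s_1,\dots,s_{k-1}$, and put
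\begin{equation}\label{rec}
 e_k=\inf\Bigl\{t\in[0,T]:c(t)+\sum_{l<k}\varphi_l(t-s_l)\ge k\Bigr\}.
\end{equation}
Accept customer $j$ if $e_k\le T\wedge d_j$, and in that case set $s_k=a(j)\vee e_k$. Let $\kappa(j)$ be the number accepted among the first $j$ customers. Extend $\kappa$ linearly between integers and as a constant after $A(T)$. Put
\[
 C(t)=\Bigl\lfloor c(t)+\sum_l\varphi_l(t-s_l)\Bigr\rfloor .
\]

We use two choices of $\varphi_l$. If $\varphi_l(t)=\one\{v_l\le t\}$, then $e_k$ is the time at which a server becomes available for the $k$th service. The recursion then constructs the queue itself, and
\begin{equation}\label{balance}
 D=C-(N-N_0),\qquad R=A-K-Q,\qquad X=N-C+K+Q .
\end{equation}
If $\varphi_l=G$, we call the result the \emph{averaged system} and mark its quantities with a hat. It depends only on $c$ and the deadlines.

\begin{defn}\label{def-triple}
A \emph{triple} for $(A,\pi)$ consists of a nonnegative, nondecreasing, right-continuous function $C$ on $[0,T]$, a nondecreasing $1$-Lipschitz function $\kappa$ on $[0,\infty)$ and a Lipschitz function $W$ on $[0,\infty)$, such that $\kappa(0)=W(0)=0$ and, for a.e.\ $x$,
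\begin{equation}\label{incl}
 \pi\bigl(x,C^{-1}(k')\bigr)\le\kappa'(x)-W'(x)\le\pi\bigl(x,C^{-1}(k)\bigr)
 \quad\text{whenever }k<\kappa(x)<k'.
\end{equation}
With a triple we associate
\begin{align*}
 B(t)&=A(t)\wedge\inf\{x\ge0:\kappa(x)\ge C(t)\},& K(t)&=C(t)\wedge\kappa(A(t))=\kappa(B(t)),\\
 \cQ(t)&=\int_{B(t)}^{A(t)}\pi(x,t+)\,dx,& F&=\{t\in[0,T]:K(t)=C(t)\}.
\end{align*}
\end{defn}

Here $C$ is the cumulative supply of servers, $B(t)$ is the last label whose turn has come by time $t$, and $F$ is the set of times at which the system is full. The function $W$ is an error term. We also use the definition with $\pi$ replaced by
\[
 \pi^\circ(x,t)=\one\{x\le A(T),\ t<\infty,\ t\le d_{\lceil x\rceil}\}.
\]

\begin{prop}\label{prop-dyn}
The following hold for both the queue and the averaged system.
\begin{enumerate}
\item $(C,\kappa,0)$ is a triple for $(A,\pi^\circ)$. The $s_k$ are nondecreasing, and the associated function $K$ is their counting function.
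\item $(C,\kappa,W)$ is a triple for $(A,\pi)$, where $W$ is linear between integers and constant after $A(T)$. The sequence $W(j)$ is a martingale with increments $\chi_j-\pi_j$, where $\chi_j$ indicates that $j$ is accepted and $\pi_j$ is its conditional mean.
\end{enumerate}
Moreover, in the queue, $Q(t)=\#\{j:B(t)<j\le A(t),\ d_j>t\}$.
\end{prop}

\begin{proof}
Since $\varphi_k\le1$, the $e_k$ are nondecreasing, and hence so are the $s_k$. For $l\ge k$ and $t\le e_k$ we have $\varphi_l(t-s_l)=0$. Therefore $e_k=C^{-1}(k)$, and $s_k\le t$ if and only if $k\le\kappa(A(t))$ and $k\le C(t)$.

Let $x\in(j-1,j)$ and $l=\kappa(j-1)+1$, so that $l-1\le\kappa(x)<l$. As $C$ is integer-valued, $C^{-1}(k)\le e_l\le C^{-1}(k')$ whenever $k<\kappa(x)<k'$. Also $\kappa'(x)=\chi_j=\pi^\circ(x,e_l)$. This proves (1).

The time $e_l$ is determined by $c$, the service times and $d_1,\dots,d_{j-1}$. Given these variables, $\chi_j$ has mean $\pi_j=\pi(j,e_l)$. This proves (2). Finally, customer $j\le A(t)$ is waiting at $t$ if and only if $d_j>t$ and $e_l>t$. The last inequality means $\kappa(j-1)\ge C(t)$, that is, $j>B(t)$.
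\end{proof}

\section{Main results}\label{sec-main}

\subsection{Fluid equations}

The fluid equations are obtained by dropping $W$ and replacing the supply of servers by its mean.

\begin{defn}\label{def-fluid}
A pair $(\bar C,\bar\kappa)$ solves the \emph{fluid equations} for given input data if $(\bar C,\bar\kappa,0)$ is a triple for $(A,\pi)$ and the associated function $\bar K$ satisfies
\begin{equation}\label{fluid}
 \bar C=\bar c+G*\bar K,\qquad \bar c(t)=N-\int\frac{\bar G(x+t)}{\bar G(x)}\,\nu_0(dx).
\end{equation}
We then let $\bar Q$ be the associated function $\cQ$, define $\bar D,\bar R,\bar X$ by \eqref{balance}, and set
\begin{align}
 \langle f,\bar\nu_t\rangle&=\int f(x+t)\frac{\bar G(x+t)}{\bar G(x)}\,\nu_0(dx)+\int_{[0,t]}f(t-s)\bar G(t-s)\,d\bar K(s),\label{nu}\\
 \langle f,\bar\eta_t\rangle&=\int f(x+t)\frac{\bar G^r(x+t)}{\bar G^r(x)}\,\eta_0(dx)+\int_{[0,t]}f(t-s)\bar G^r(t-s)\,dE(s).\label{eta}
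\end{align}
\end{defn}

The inclusion \eqref{incl} allows the waiting time to remain at an atom of $G^r$ while only a fraction of the customers with that patience are served.

Two elementary properties will be used. First, multiplying the data by a constant multiplies $\bar C,\bar X,\bar Q,\bar K,\bar D,\bar R,\bar\nu,\bar\eta$ by that constant. Second, a uniform change of at most $\delta$ in $\bar K$ or $E$ changes the last term of \eqref{nu} or \eqref{eta} by at most $2\delta$ in $\|\cdot\|_\Kol$. This holds because a monotone function with values in $[0,1]$ is a mixture of indicators of intervals.

\subsection{Summary of main results}

\begin{theorem}\label{th-wp}
For all input data the fluid equations have a unique solution. The resulting functions of time are consistent as $T$ varies. If $N=1$ and $G$, $G^r$ have densities as in \cite{KR}, then $(\bar X,\bar\nu,\bar\eta)$ solves the fluid equations of \cite[Definition 3.3]{KR}.
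\end{theorem}

For discrete data, define
\[
 \Delta=\sum_{I\in\{X,Q,K,D,R\}}\|I-\bar I\|_T
 +\sup_{t\le T}\|\nu_t-\bar\nu_t\|_\Kol+\sup_{t\le T}\|\eta_t-\bar\eta_t\|_\Kol
\]
and, with the convention $n/0=\infty$,
\[
 n=N\vee\bigl(N_0+\langle1,\eta_0\rangle+E(T)\bigr),\qquad
 \Lambda=\min\Bigl\{U(T),\frac n{N-N_0}\Bigr\}\ge1 .
\]

\begin{theorem}\label{th-main}
For every $p\in[1,\infty)$ there is a constant $\alpha_p$ such that, for all $G$, $G^r$, $T$ and all discrete data,
\[
 \|\Delta\|_{L^p}\le\alpha_p\bigl(\sqrt n+\sqrt N\,\Lambda\bigr).
\]
In particular, $\|\Delta\|_{L^p}\le3\alpha_p\,n/\sqrt N$ if $N_0\le N/2$.
\end{theorem}

\begin{cor}\label{cor-poisson}
Let $\nu_0=\eta_0=0$, and let $E$ be a Poisson process with continuous mean function $E_*$. Define $\Delta_*$ like $\Delta$, but using the fluid solution with arrival function $E_*$. Then $\Delta_*\prec(N\vee E_*(T))/\sqrt N$.
\end{cor}

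The next result shows that the order in Theorem~\ref{th-main} is optimal. Its second part shows that linear growth in $T$ already occurs for fixed distributions.

\begin{theorem}\label{th-lower}
There is a universal constant $\alpha_0>0$ with the following properties.
\begin{enumerate}
\item For all integers $n\ge N\ge1$ there is an initially empty system with $N$ servers and at most $n$ customers, and a time $T$, such that $\E|X(T)-x|\ge\alpha_0n/\sqrt N$ for every $x\in\mathbb R$.
\item Let $G$ be exponential with median $1$, and let $r=0$. For every even $N$ and every integer $T\ge2$ there is an initially empty system with $n=N(T+1)/2$ such that $\E|R(T)-\bar R(T)|\ge\alpha_0T\sqrt N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-lln}
Fix $G$ and $G^r$. Let $(N,E^{(N)},Q_0^{(N)},\nu_0^{(N)},\eta_0^{(N)})$, $N\ge1$, be discrete data, possibly random. Suppose that almost surely $E^{(N)}/N\to E$ locally uniformly, $Q_0^{(N)}/N\to Q_0$, and
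\[
 \nu_0^{(N)}/N\to\nu_0\ \text{ weakly on }[0,H^s),\qquad
 \eta_0^{(N)}/N\to\eta_0\ \text{ weakly on }[0,H^r).
\]
If $G$ (respectively, $G^r$) has an atom in $[0,\infty)$, suppose that the first (respectively, second) of these two limits also holds in $\|\cdot\|_\Kol$. This is automatic if the limit measure has no atoms.

Then, almost surely, the processes $X,Q,K,D,R,\langle f,\nu\rangle,\langle f,\eta\rangle$ of the $N$th system, divided by $N$, converge locally uniformly to their fluid counterparts for the data $(1,E,Q_0,\nu_0,\eta_0)$. Here $f$ is any continuous function of bounded variation on $[0,\infty)$.
\end{theorem}

These test functions determine weak convergence, so the measure-valued processes converge in the Skorokhod topology. In \cite{KR} customers arrive one at a time, which forces the limit $E$ to be continuous and the convergence to it to be locally uniform. Theorems~\ref{th-wp} and~\ref{th-lln} therefore contain \cite[Theorem 3.6]{KR} and remove its Assumptions 3.2 and 3.3.

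Some condition at atoms is needed in Theorem~\ref{th-lln}. Take unit service times, no arrivals and $N$ distinct initial ages in $(1/2,1/2+1/N)$. The scaled number in the system has jumps of size $1/N$, so it cannot converge to $\one_{[0,1/2)}$ in the $J_1$ topology. Theorem~\ref{th-main} needs no such condition.

\section{Existence, uniqueness and comparison of solutions}\label{sec-det}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem-lip}
Let $(C_i,\kappa_i,W_i)$ be a triple for $(A_i,\pi_i)$, $i=1,2$. Suppose that $0\le\sigma\le\delta$, that $A_1\le A_2+\delta$ on $[0,T]$, that $|W_1|,|W_2|\le\delta$, and that
\begin{equation}\label{piclose}
 \int_0^\infty\sup_{s}\bigl(\pi_1(x,s)-\pi_2(x+\sigma,s)\bigr)^+dx\le\delta .
\end{equation}
If $\theta\ge0$ and $C_1\le C_2+\theta$ on $[0,t]$, then $K_1(t)\le K_2(t)+\theta+7\delta$. If also $C_2(t)\le C_1(t)+\theta$, then $\cQ_1(t)\le\cQ_2(t)+2\theta+10\delta$.
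\end{lemma}

\begin{proof}
Write $B_i=B_i(t)$ and $\phi(x)=\kappa_1(x)-\kappa_2(x+\sigma)-\theta$, so that $\phi(0)\le0$. Suppose $x<B_1$ and $\phi(x)>0$. Choose $k<\kappa_1(x)$ with $k-\theta>\kappa_2(x+\sigma)$. Then $s=C_1^{-1}(k)\le t$ and $C_2^{-1}(k-\theta)\le s$. By \eqref{incl}, for a.e.\ such $x$,
\[
 \phi'(x)\le W_1'(x)-W_2'(x+\sigma)+\pi_1(x,s)-\pi_2(x+\sigma,s).
\]
Integrating from the last zero of $\phi$ gives
\begin{equation}\label{kap}
 K_1(t)=\kappa_1(B_1)\le\kappa_2(B_1+\sigma)+\theta+5\delta .
\end{equation}
Since $B_1+\sigma\le A_2(t)+2\delta$, the right side is at most $\kappa_2(A_2(t))+\theta+7\delta$. Also $K_1(t)\le C_2(t)+\theta$. This proves the first claim.

For the second we may assume $B_1<A_1(t)$, so that $K_1(t)=C_1(t)$. By \eqref{piclose},
\[
 \cQ_1(t)\le\cQ_2(t)+3\delta+\int_{\{B_1+\sigma<x<B_2\}}\pi_2(x,t)\,dx .
\]
For a.e.\ $x<B_2$, \eqref{incl} with $k'=C_2(t)$ gives $\pi_2(x,t)\le\kappa_2'(x)-W_2'(x)$. Hence the integral, if its range is nonempty, is at most $C_2(t)-\kappa_2(B_1+\sigma)+2\delta$. By \eqref{kap} this is at most $2\theta+7\delta$.
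\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-wp}]
Fix a nonnegative, nondecreasing, right-continuous $C$. The function $f(x,k)=\pi(x,C^{-1}(k))$ is Borel, takes values in $[0,1]$ and is nonincreasing in $k$. The equation
\[
 \kappa_\varepsilon'(x)=\frac1\varepsilon\int_0^\varepsilon f(x,\kappa_\varepsilon(x)+u)\,du,\qquad\kappa_\varepsilon(0)=0,
\]
has a solution, since its right side is Lipschitz in the unknown. Along a sequence $\varepsilon\to0$, these $1$-Lipschitz functions converge uniformly to some $\kappa$.

Let $k$ be rational. On a compact subinterval of $\{\kappa>k\}$ we eventually have $\kappa_\varepsilon'\le f(\cdot,k)$. Thus $\kappa'\le f(\cdot,k)$ a.e.\ on $\{\kappa>k\}$. Likewise $\kappa'\ge f(\cdot,k)$ a.e.\ on $\{\kappa<k\}$. So $(C,\kappa,0)$ is a triple. The function $\kappa$ is unique, because two candidates satisfy $\kappa_1'\le\kappa_2'$ a.e.\ on $\{\kappa_1>\kappa_2\}$.

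The map $C\mapsto\bar c+G*K$ preserves the class of nonnegative, nondecreasing, right-continuous functions. By Lemma~\ref{lem-lip} with $\delta=0$, it is a contraction for the norm $\sup_{t\le T}e^{-t}|C(t)|$, with constant $\int e^{-s}dG(s)<1$. This gives existence and uniqueness.

The proof of Lemma~\ref{lem-lip} uses $C_i$ only on $[0,t]$, so it also applies to solutions with different horizons. Together with \eqref{renew}, it shows that they agree on the shorter interval. The last assertion is proved in Appendix~\ref{app}.
\end{proof}

\subsection{A maximum principle}

The next lemma says that, apart from the error term, the lead of one system over another can set a new record only when the second is full. We use the convention $B(0-)=0$.

\begin{lemma}\label{lem-max}
Consider two triples for the same pair $(A,\pi)$, or for the same pair $(A,\pi^\circ)$. Put $W=W_1-W_2$. If $t\notin F_2$ and $x=B_1(t)$, then
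\[
 K_1(t)-K_2(t)\le W(x)\vee\sup\bigl\{K_1(s)-K_2(s)+W(x)-W(y)\bigr\},
\]
where the supremum is over $s\in F_2\cap[0,t]$ and $y\in[B_1(s-),x]$. In particular, if $W=0$, $b\ge0$ and $K_1-K_2\le b$ on $F_2\cap[0,t]$ for some $t\le T$, then $K_1(t)-K_2(t)\le b$.
\end{lemma}

\begin{proof}
Let $\Theta=0\vee\sup\{K_1(s)-K_2(s)-W(y)\}$, with the same range of $(s,y)$, and let $\phi=\kappa_1-\kappa_2-W$. Take $y\in(0,x)$ at which \eqref{incl} holds for both triples and $\phi'(y)>0$. For $k<\kappa_1(y)$ put $s=a(y)\vee C_1^{-1}(k)$. Then $s\le t$, $y\le A(s)$ and $K_1(s)\ge k$. If $0\le s'<s$, then either $A(s')<y$ or $C_1(s')<\kappa_1(y)$. Hence $B_1(s-)\le y$.

Since $\pi(y,\cdot)$ is constant on $[0,a(y)]$, for every $k'>\kappa_2(y)$ we have
\[
 \pi(y,s)=\pi(y,C_1^{-1}(k))\ge(\kappa_1-W_1)'(y)>(\kappa_2-W_2)'(y)\ge\pi(y,C_2^{-1}(k')).
\]
So $C_2^{-1}(k')>s$ for all these $k'$, and thus $C_2(s)\le\kappa_2(y)\le\kappa_2(A(s))$. It follows that $s\in F_2$ and $K_1(s)-K_2(s)\ge k-\kappa_2(y)$. Letting $k\uparrow\kappa_1(y)$ gives $\phi(y)\le\Theta$.

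We have shown that $\phi'\le0$ a.e.\ on $(0,x)\cap\{\phi>\Theta\}$. As $\phi(0)=0\le\Theta$, we get $\phi(x)\le\Theta$. Finally $K_1(t)=\kappa_1(x)$, while $K_2(t)=\kappa_2(A(t))\ge\kappa_2(x)$ because $t\notin F_2$.
\end{proof}

\begin{prop}\label{prop-comp}
Consider two triples for $(A,\pi)$ and constants $m,\gamma\ge0$. Suppose that
\[
 C_1-C_2\le\gamma+G*(K_1-K_2),\qquad W(x)-W(y)\le m+V(x)-V(y)
\]
for $0\le y\le x\le A(T)$, where $W=W_1-W_2$ and $V$ is nondecreasing with $V(0)=0$. Let $\rho$ be a finite measure with $\cL\rho\ge1$ on $F_2$. Then
\[
 K_1-K_2\le m+(m+\gamma)\rho(T)+V(A(T))\quad\text{on }[0,T].
\]
\end{prop}

\begin{proof}
Let $h(t)=m+(m+\gamma)\rho(t)+V(B_1(t))$ and $g(t)=\sup_{s\le t}(K_1-K_2-h)^+(s)$. For $s\in F_2$ we have $G*\rho(s)\le\rho(s)-1$. Since $G(0)=0$, it follows that
\[
 K_1(s)-K_2(s)\le C_1(s)-C_2(s)\le\gamma+G*(h+g)(s)
 \le(m+\gamma)\rho(s)+V(B_1(s-))+G*g(s).
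\]
Therefore $K_1(t)-K_2(t)\le h(t)+G*g(t)$. This is immediate for $t\in F_2$, and follows from Lemma~\ref{lem-max} for $t\notin F_2$. As $G*g$ is nondecreasing, $g\le G*g$. By \eqref{renew}, $g=0$.
\end{proof}

The last lemma of this section is needed only for Corollary~\ref{cor-poisson}. Write $K[N,E]$ for the function $\bar K$ with data $(N,E,0,0,0)$. Note that if two such sets of data satisfy $\|E_1-E_2\|_T\le m$, then
\begin{equation}\label{shift}
 \text{\eqref{piclose} holds with }\sigma=m\text{ and }\delta=2m.
\end{equation}
Indeed, $\zeta_1(x)\le\zeta_2(x+m)$ for $x\le E_2(T)-m$, and the remaining labels have measure at most $2m$.

\begin{lemma}\label{lem-arr}
\begin{enumerate}
\item If $E_2-E_1$ is nondecreasing, then $\|K[N,E_1]-K[N,E_2]\|_T\le E_2(T)-E_1(T)$.
\item If $\|E_1-E_2\|_T\le m$, then $K[N,E_1]\le K[N,E_2]+14m\,(1+2E_2(T)/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
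(1) Let $(C_i,\kappa_i)$ be the two solutions. Put $u(x)=(dE_1/dE_2)(\zeta_2(x))\in[0,1]$ for $x\le E_2(T)$, $u=0$ elsewhere, and $\psi(x)=\int_0^xu$. Then $\psi(E_2(t))=E_1(t)$. Consequently $\zeta_1(\psi(x))=\zeta_2(x)$ wherever $\psi'(x)>0$.

Set $q(x)=\kappa_1'(\psi(x))$ if $u(x)>0$, and $q(x)=\pi_2(x,C_1^{-1}(\kappa_1(\psi(x))))$ otherwise. This defines $q$ a.e., since $\psi$ maps $u\,dx$ to Lebesgue measure. With $W=-\int_0^\cdot(1-u)q$, the chain rule shows that $(C_1,\kappa_1\circ\psi,W)$ is a triple for $(E_2,\pi_2)$. Its function $K$ is $K[N,E_1]$. Apply Proposition~\ref{prop-comp} in both directions, with $m=\gamma=0$, $\rho=U$ and $V(x)=x-\psi(x)$.

(2) Let $\varepsilon=14m/N$, $K_3=K[N,E_1+\varepsilon E_2]$ and
\[
 K_4=K[(1+\varepsilon)N,(1+\varepsilon)E_2]=(1+\varepsilon)K[N,E_2].
\]
Put $g(t)=\sup_{s\le t}(K_3(s)-K_4(s)-14m)^+$. By \eqref{fluid}, $C_3-C_4=-14m+G*(K_3-K_4)\le G*g$. Lemma~\ref{lem-lip} and \eqref{shift} now give $g\le G*g$, so $K_3\le K_4+14m$. By (1), $K[N,E_1]\le K_3+\varepsilon E_2(T)$, and the claim follows.
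\end{proof}

\section{Fluctuations of the patience times}\label{sec-pat}

In this section and the next the data are discrete. Since $\Delta\lesssim n$, Theorem~\ref{th-main} is trivial when $\Lambda=n/(N-N_0)$ and $N-N_0<2\sqrt N$. We may therefore assume that one of the following holds:
\begin{equation}\label{cases}
 \text{(I)}\ \ \Lambda=U(T);\qquad\text{(II)}\ \ \Lambda=\frac n{N-N_0}\ \text{ and }\ N-N_0\ge2\sqrt N .
\end{equation}

The averaged system satisfies $\hat C=\lfloor c+G*\hat K\rfloor$. Hence
\begin{equation}\label{avg}
 \cL\hat K\le c\ \text{ on }[0,T],\qquad \cL\hat K>c-1\ \text{ on }\hat F,\qquad \hat K(T)\le n\wedge NU(T)\le N\Lambda,
\end{equation}
where the last bound uses \eqref{renew}. Let $\rho_0=U$ in case (I) and $\rho_0=2\hat K/(N-N_0)$ in case (II). Then
\begin{equation}\label{rho0}
 \rho_0(T)\le2\Lambda,\qquad\cL\rho_0\ge1\ \text{ on }\hat F .
\end{equation}
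The same construction with $\bar K$ in place of $\hat K$ gives a measure with these properties on the full set $\bar F$ of the fluid solution.

\subsection{Two martingale estimates}

Both estimates are standard. The second is the stopping argument behind L\'epingle's inequality \cite{Lep}.

\begin{lemma}\label{lem-emp}
If $Y_1,\dots,Y_m$ are independent with values in $[0,\infty]$, then
\[
 \max_{k\le m}\,\sup_t\Bigl|\sum_{l\le k}\bigl(\one\{Y_l>t\}-\PP(Y_l>t)\bigr)\Bigr|\prec\sqrt m .
\]
\end{lemma}

\begin{proof}
The supremum over $t$ is a submartingale in $k$, so by Doob's inequality it suffices to take $k=m$. By symmetrization it then suffices to bound $\sup_t|\sum_l\varepsilon_l\one\{Y_l>t\}|$, where the $\varepsilon_l$ are independent random signs. Given the $Y_l$, this is at most the maximum modulus of a simple random walk with $m$ steps.
\end{proof}

\begin{lemma}\label{lem-var}
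Let $M$ be a c\`adl\`ag martingale on a compact interval, started at zero, whose terminal value $M_*$ satisfies $M_*^2\prec b$. For every $m>0$ there is a step process $M^\sharp$, started at zero, with $|M-M^\sharp|\le m$ and total variation $\prec b/m$.
\end{lemma}

\begin{proof}
Sample $M$ at the successive times at which it is at distance at least $m$ from its last sampled value, and let $M^\sharp$ be the last sampled value. The variation of $M^\sharp$ is at most $m^{-1}$ times the sum of the squared increments of the sampled martingale. Apply Burkholder's inequality in $L^{2p}$.
\end{proof}

\subsection{The averaged system and the fluid solution}

\begin{prop}\label{prop-pat}
$\|\hat K-\bar K\|_T\prec\sqrt N\Lambda$.
\end{prop}

\begin{proof}
Let $\hat W$ be the martingale of Proposition~\ref{prop-dyn} for the averaged system, and let $\hat W_*=\hat W(A(T))$. We have
\[
 \sum_j(\chi_j-\pi_j)^2\le\sum_j(\chi_j+\pi_j)=2\hat K(T)-\hat W_*\le2N\Lambda+|\hat W_*|.
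\]
By Burkholder's inequality, $y=\|\hat W_*\|_{L^{2p}}$ satisfies $y^2\le\alpha(N\Lambda+y)$, where $\alpha$ depends only on $p$. Hence $\hat W_*^2\prec N\Lambda$. Lemma~\ref{lem-var}, applied to $\hat W(\lfloor\cdot\rfloor)$ with $m=\sqrt N$, gives a nondecreasing $V$ with $V(0)=0$ such that
\[
 |\hat W(x)-\hat W(y)|\le4\sqrt N+V(x)-V(y)\quad(y\le x),\qquad V(A(T))\prec\sqrt N\Lambda .
\]
Next, $|\hat C-\bar C-G*(\hat K-\bar K)|\le\gamma$ with $\gamma=1+\|c-\bar c\|_T$. Since $\bar c=\E c$, Lemma~\ref{lem-emp} gives $\gamma\prec\sqrt N$. Apply Proposition~\ref{prop-comp} in both directions, using \eqref{rho0} and its fluid analogue.
\end{proof}

\section{Fluctuations of the service times}\label{sec-serv}

Throughout this section we condition on $c$ and the deadlines, so that the averaged system is deterministic. All bounds are uniform in the conditioning.

Let $t_1\le\dots\le t_m$ be the starting times in the averaged system, where $m=\hat K(T)\le N\Lambda$. Take i.i.d.\ variables $w_1,\dots,w_m$ with law $G$, and let the $l$th \emph{scheduled job} be present during $[t_l,t_l+w_l)$. Let $I_l(t)$ indicate its presence at time $t$, and put
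\[
 Z=\sum_lI_l,\qquad z=\E Z=\cL\hat K,\qquad M=Z-z,\qquad\sigma=c-z .
\]
By \eqref{avg}, $\sigma\ge0$ everywhere and $\sigma<1$ on $\hat F$.

The scheduled jobs can fail to behave like a queue in two ways. Call $t$ a \emph{deficit time} if $t\in\hat F$ and $Z(t)<c(t)$. Call it an \emph{overflow time} if $t\in\{t_1,\dots,t_m\}$ and $Z(t)>c(t)$.

\subsection{A covering estimate}

\begin{lemma}\label{lem-cover}
There is a random measure $\rho$ on $[0,T]$, determined by $w_1,\dots,w_m$, such that $\rho(T)\prec\Lambda$ and
\[
 \cL\rho(t)\ge1+\frac{(Z(t)-c(t))^2}{N}\qquad\text{at every deficit or overflow time }t.
\]
It is a constant multiple of $\rho_0$ plus random masses at $t_1,\dots,t_m$.
\end{lemma}

\begin{proof}
We construct three measures $\rho_1,\rho_2,\rho_3$. Each is a sum of at most $N\Lambda$ masses of size $\prec1/N$, and so has total mass $\prec\Lambda$. The measure $\rho$ will be a universal multiple of $\rho_0+\rho_1+\rho_2+\rho_3$.

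\emph{Step 1: increments.} For $1\le i\le m$ let $I_l^i=\one\{l\le i\}I_l(t_i)$, and let $I_l^0=0$. For $0\le i,j\le m$ define
\[
 M_i=\sum_l(I_l^i-\E I_l^i),\qquad\omega(i,j)=\sum_l\E|I_l^i-I_l^j|,\qquad\omega_t(i)=\sum_l\E|I_l^i-I_l(t)| .
\]
By \eqref{ros},
\begin{equation}\label{xi}
 \xi_{ij}:=\frac{|M_i-M_j|^6}{(1+\omega(i,j))^3}\prec1,\qquad|M_i-M(t)|\prec(1+\omega_t(i))^{1/2}.
\end{equation}
Let $\rho_1=\sum_j\lambda_j\delta_{t_j}$, where
\[
 \lambda_j=N^{-2}\Bigl(2N\xi_{0j}+\sum_{1\le i<j}\bar G(t_j-t_i)\,\xi_{ij}\Bigr).
\]
Since $\sum_{i<j}\bar G(t_j-t_i)\le z(t_j)\le N$, we have $\lambda_j\prec1/N$.

\emph{Step 2: chaining.} Fix $t$, and let $k=\hat K(t)$. Starting from $0$, lay down adjacent intervals of lengths $\bar G(t-t_i)$ in the order $i=k,k-1,\dots,1$. They fill $(0,z(t)]$. Let $i(u)$ be the index of the interval containing $u$, and set $i(u)=0$ for $z(t)<u\le2N$. We claim that
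\begin{equation}\label{omega}
 \omega_t(i(u))\le2u+\sigma(t).
\end{equation}
If $i(u)=0$, the left side is $z(t)<u$. If $i=i(u)\ge1$, the terms with $l>i$ contribute $y=\sum_{i<l\le k}\bar G(t-t_l)\le u$. The terms with $l\le i$ contribute
\[
 \sum_{l\le i}\bar G(t_i-t_l)-(z(t)-y)\le c(t_i)-z(t)+y\le\sigma(t)+u .
\]
This proves \eqref{omega}. Also, since $\bar G(t-t_i)\le\bar G(t_j-t_i)$ for $i<j\le k$,
\begin{equation}\label{double}
 \int_0^{2N}\!\!\int_0^{2N}\xi_{i(u)i(u')}\,du\,du'\le2N^2\,\cL\rho_1(t).
\end{equation}

For $b\in\{N,N/2,N/4,\dots\}$ define $\mu_b(t)=b^{-1}\int_b^{2b}M_{i(u)}\,du$. Then $\mu_N(t)=0$. Suppose that $1\vee\sigma(t)\le b\le N/2$. For $u\in(b,2b]$ and $u'\in(2b,4b]$, \eqref{omega} and the triangle inequality give $1+\omega(i(u),i(u'))\le15b$. By Jensen's inequality and \eqref{double},
\[
 |\mu_b(t)-\mu_{2b}(t)|^6\le\frac{(15b)^3}{2b^2}\,2N^2\cL\rho_1(t)=15^3\,bN^2\,\cL\rho_1(t).
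\]
The sixth roots of these bounds form a geometric series, so $\mu_b(t)^6\lesssim N^3\cL\rho_1(t)$. In particular, simultaneously for all $t$,
\begin{equation}\label{chain}
 \mu_b(t)^2\lesssim N\bigl(1+\cL\rho_1(t)\bigr)\qquad\text{whenever }b\ge1\vee\sigma(t).
\end{equation}

\emph{Step 3: deficit times.} For $i\ge1$ let $Y_i(s)=\#\{l\le i:t_i<t_l+w_l\le s\}$. Let $Y_i$ be the supremum of $Y_i(s)$ over the deterministic set $\{s:\E Y_i(s)\le9\}$, and let $Y_0=0$. Since $Y_i(s)$ is nondecreasing in $s$, \eqref{ros} and monotone convergence give $Y_i\prec1$. Put $\rho_2=N^{-1}\sum_iY_i^2\delta_{t_i}$.

Let $t$ be a deficit time, so that $\sigma(t)<1$, and take $b\in[1,2)$. For $u\le2b$ and $i=i(u)$, \eqref{omega} gives $\omega_t(i)\le9$. If $i\ge1$, this also gives $\E Y_i(t)\le9$. Hence $Z(t)\ge\sum_lI_l^i-Y_i$, and $M(t)\ge M_i-Y_i-9$. Averaging over $u$,
\[
 0<c(t)-Z(t)\le10+|\mu_b(t)|+\frac1b\int_b^{2b}Y_{i(u)}\,du .
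\]
The square of the last term is at most $\sum_{1\le i\le k}\bar G(t-t_i)Y_i^2=N\cL\rho_2(t)$. Together with \eqref{chain} and \eqref{rho0}, this proves the required inequality at $t$.

\emph{Step 4: overflow times.} We define the mass of $\rho_3$ at each point $t\in\{t_1,\dots,t_m\}$. Note that $\cL\rho_3(t)\ge\rho_3\{t\}$, and that $0<Z(t)-c(t)\le M(t)$ if $t$ is an overflow time.

Suppose first that $\sigma(t)\le N^{2/3}$ and $\cL\rho_0(t)\ge1$. Take $b\in[N^{2/3},2N^{2/3})$. By \eqref{xi} and \eqref{omega}, $|M(t)-\mu_b(t)|\prec N^{1/3}$. Set
\[
 \rho_3\{t\}=N^{-3}|M(t)-\mu_b(t)|^6\prec1/N .
\]
By \eqref{chain} and the inequality $y^2\le1+y^6$, we get $1+M(t)^2/N\lesssim\cL(\rho_0+\rho_1+\rho_3)(t)$.

Otherwise set $\rho_3\{t\}=(1+M(t)^2/N)\,\one\{M(t)>\sigma(t)\}$. The required inequality is then immediate, and it remains to bound this mass. If $\sigma(t)>N^{2/3}$, then $|M(t)|/\sigma(t)\prec N^{-1/6}$ by \eqref{ros}. If $\cL\rho_0(t)<1$, we are in case (II) of \eqref{cases}, with $z(t)<c(t)/2$ and $c(t)\ge\sqrt N$. Then $|M(t)|/\sigma(t)\prec c(t)^{-1/2}\le N^{-1/4}$. In both cases Markov's inequality bounds $\PP(M(t)>\sigma(t))$ by a constant multiple of any negative power of $N$. The Cauchy--Schwarz inequality gives $\rho_3\{t\}\prec1/N$.
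\end{proof}

The next lemma turns such a cover into a bound on a number of jobs. Its first part is the domination principle of potential theory for the kernel $\bar G$.

\begin{lemma}\label{lem-dom}
Let $\rho$ be a deterministic finite measure on $[0,T]$.
\begin{enumerate}
\item If $\mu$ is a finite measure and $\cL\mu\le\cL\rho$ holds $\mu$-a.e., then $\mu(T)\le\rho(T)$.
\item Let $S\subset[0,T]$ have a right-continuous indicator function, and suppose $\cL\rho\ge1$ on $S$. Let a single server, initially idle, start a job whenever it is idle at a time in $S$. If the job lengths are i.i.d.\ with law $G$, then the number $J$ of jobs started satisfies $J\prec\rho(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S'=\{\cL\mu\le\cL\rho\}$ and $g(t)=\sup_{s\le t}(\mu(s)-\rho(s))^+$. For $s\in S'$ we have $\mu(s)\le\rho(s)+G*g(s)$. Since $\mu$ is carried by $S'$, $\mu(t)$ is the supremum of $0$ and the values $\mu(s)$, $s\in S'\cap[0,t]$. Hence $g\le G*g$, and $g=0$.

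(2) Let $\mu$ be the mean measure of the starting times. It is carried by $S$, and $\mu(T)\le U(T)$. Moreover, $\cL\mu(t)\le1$, since it is the probability that the server is busy at $t$. By (1), $\E J\le\rho(T)$.

The same argument applies from the start of the $i$th job onward, so $\E[J-i+1\mid J\ge i]\le\rho(T)$. Thus $\PP(J\ge i+\lceil2\rho(T)\rceil\mid J\ge i)\le1/2$ for $i\ge1$. The claim follows, because $\rho(T)\ge1$ unless $S$ is empty.
\end{proof}

\subsection{Two couplings}

For the queue and an integer $k\ge0$, let $D(k,t)=\#\{l\le k\wedge K(T):s_l+v_l\le t\}$.

\begin{prop}\label{prop-serv}
We have
\[
 \|K-\hat K\|_T+\sup_{k,\,t\le T}\bigl|D(k,t)-G*(k\wedge\hat K)(t)\bigr|\prec\sqrt N\Lambda .
\]
\end{prop}

\begin{proof}
Let $D^\circ(k,t)=\#\{l\le k\wedge m:t_l+w_l\le t\}$. Its mean is $G*(k\wedge\hat K)(t)$. By Lemma~\ref{lem-emp}, its largest deviation from the mean is $\prec\sqrt m\le\sqrt N\Lambda$.

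We bound the positive and negative deviations in the proposition on two different probability spaces. This suffices, since their laws depend only on the law of $(v_k)$. On both spaces we use the following fact. If i.i.d.\ variables are examined one at a time, each being selected on the basis of those already examined, then the resulting sequence is i.i.d. A finite such sequence is continued with fresh variables.

\emph{Upper bound.} For $1\le l\le N$ let $S_l=\{t\in\hat F:c(t)-Z(t)\ge l\}$. Introduce $N$ auxiliary servers with independent job lengths, the $l$th of which operates on $S_l$ as in Lemma~\ref{lem-dom}(2). Let $J^+(t)$ count the auxiliary jobs started by time $t$. By Lemma~\ref{lem-cover}, $\cL\rho\ge1+l^2/N$ on $S_l$. Apply Lemma~\ref{lem-dom}(2) conditionally on $w_1,\dots,w_m$, with the measure $\rho/(1+l^2/N)$. Since $\sum_l(1+l^2/N)^{-1}\le2\sqrt N$, we obtain
\[
 J^+(T)\prec\sqrt N\Lambda .
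\]

Let $\tilde K=\hat K+J^+$ and $\tilde D$ count the starts and completions of all scheduled and auxiliary jobs. By construction, $\tilde K-\tilde D\ge c$ on $\hat F$. List these jobs in order of starting time, breaking ties by a fixed rule. Job lengths are positive, so the lengths of the first $k-1$ jobs determine which job is $k$th. We may therefore run the queue with $v_k$ equal to the length of the $k$th job.

We claim that $K\le\tilde K$. Otherwise let $t$ be the first time at which this fails. A service completed in the queue by a time $s\le t$ began before $t$, so the job of the same rank began no later. Hence $C\le c+\tilde D$ on $[0,t]$. For $s\in\hat F\cap[0,t]$ this gives
\[
 K(s)\le c(s)+\tilde D(s)\le\tilde K(s)\le\hat K(s)+J^+(t).
\]
By Proposition~\ref{prop-dyn}(1) and Lemma~\ref{lem-max}, $K(t)\le\hat K(t)+J^+(t)$, a contradiction.

Thus $K\le\hat K+J^+(T)$, and no service in the queue ends before the job of the same rank. The scheduled jobs among the first $k$ on the list have indices at most $k$. Therefore $D(k,t)\le D^\circ(k,t)+J^+(T)$.

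\emph{Lower bound.} Examine the scheduled jobs in order. Keep job $l$ if fewer than $c(t_l)$ previously kept jobs are present at $t_l$, and discard it otherwise. Let $J^-$ be the counting measure of the starting times of the discarded jobs.

Let $\mathcal G$ be generated by the set of discarded jobs and the lengths of the kept jobs. The event that a given set is discarded depends only on the lengths outside that set (this observation is also used in \cite{WC}). So, given $\mathcal G$, the discarded lengths are i.i.d.\ with law $G$.

At an atom $t$ of $J^-$, exactly $c(t)$ kept jobs are present. Hence $t$ is an overflow time, and $Z(t)-c(t)$ is the number of discarded jobs present. By Lemma~\ref{lem-cover}, $Z(t)-c(t)\le\sqrt N\cL\rho(t)$. Taking conditional expectations,
\[
 \cL J^-(t)=\E[Z(t)-c(t)\mid\mathcal G]\le\sqrt N\,\cL\bigl(\E[\rho\mid\mathcal G]\bigr)(t)
 \quad\text{at every atom $t$ of $J^-$}.
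\]
Lemma~\ref{lem-dom}(1) and Jensen's inequality give $J^-(T)\le\sqrt N\,\E[\rho(T)\mid\mathcal G]\prec\sqrt N\Lambda$.

Now let $\tilde K=\hat K-J^-$ and $\tilde D$ count the starts and completions of kept jobs. As $c$ is nondecreasing, $\tilde K-\tilde D\le c$ everywhere. Run the queue with $v_k$ equal to the length of the $k$th kept job. Suppose that $K<\tilde K$ at some time, and let $t$ be the first such time. As before, $C\ge c+\tilde D$ on $[0,t]$. For $s\in F\cap[0,t]$,
\[
 K(s)=C(s)\ge\tilde K(s)\ge\hat K(s)-J^-(t).
\]
Lemma~\ref{lem-max} gives $K(t)\ge\hat K(t)-J^-(t)$, a contradiction.

Thus $K\ge\tilde K\ge\hat K-J^-(T)$, and no kept job ends before the service of the same rank. A kept job with index at most $k$ has rank at most $k$. Therefore $D(k,t)\ge D^\circ(k,t)-J^-(T)$.
\end{proof}

\section{Error bounds and the strong law of large numbers}\label{sec-proofs}

\subsection{Proofs of Theorem \ref{th-main} and Corollary \ref{cor-poisson}}

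\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $b=\sqrt n+\sqrt N\Lambda$. By Propositions~\ref{prop-pat} and~\ref{prop-serv},
\begin{equation}\label{KD}
 \|K-\bar K\|_T\prec b,\qquad\sup_{k,\,t\le T}|D(k,t)-G*(k\wedge\bar K)(t)|\prec b .
\end{equation}
Since $C=c+D(n,\cdot)$ and $\|c-\bar c\|_T\prec\sqrt N$, it follows that $\|C-\bar C\|_T\prec b$.

Let $(C,\kappa,W)$ be the triple of the queue from Proposition~\ref{prop-dyn}(2). By the inequalities of Doob and Burkholder, $\sup|W|\prec\sqrt n$. Lemma~\ref{lem-lip}, with $\sigma=0$ and $\delta=\sup|W|$, gives $\|\cQ-\bar Q\|_T\prec b$. By the formula for $Q$ in Proposition~\ref{prop-dyn} and Lemma~\ref{lem-emp} for the deadlines, $\|Q-\cQ\|_T\prec\sqrt n$. The bounds for $D$, $R$ and $X$ now follow from \eqref{balance}.

Order all customers, including those in $\eta_0$, by arrival time. Then $\eta_t[0,x]$ counts the deadlines exceeding $t$ in an interval of indices, and its mean is $\bar\eta_t[0,x]$. So Lemma~\ref{lem-emp} bounds the $\eta$ term of $\Delta$. It bounds the contribution of the initial services to $\nu_t-\bar\nu_t$ in the same way.

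The contributions of the later services to $\nu_t[0,x]$ and $\bar\nu_t[0,x]$ are, respectively,
\[
 \Bigl[k-D(k,t)\Bigr]_{k=K((t-x)-)}^{k=K(t)}\qquad\text{and}\qquad
 \Bigl[k-G*(k\wedge\bar K)(t)\Bigr]_{k=\bar K((t-x)-)}^{k=\bar K(t)},
\]
where $K$ and $\bar K$ vanish at negative times. The expression in the second bracket is $1$-Lipschitz in $k$. Hence \eqref{KD} bounds the difference, uniformly in $t$ and $x$. This proves $\Delta\prec b$. The last assertion follows from $\sqrt n\le n/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-poisson}]
Let $n_*=N\vee E_*(T)$. Since $n\prec n_*$, Theorem~\ref{th-main}, applied conditionally on $E$, gives $\Delta\prec n_*/\sqrt N$. It remains to compare the fluid solutions for $E$ and $E_*$.

Apply Lemma~\ref{lem-var} to the martingale $E-E_*$. This yields nondecreasing step functions $V_1,V_2$, started at zero, with
\[
 \|(E+V_1)-(E_*+V_2)\|_T\le\sqrt N,\qquad V_1(T)+V_2(T)\prec n_*/\sqrt N .
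\]
Both parts of Lemma~\ref{lem-arr} then give $\|K[N,E]-K[N,E_*]\|_T\prec n_*/\sqrt N$. By \eqref{fluid}, the functions $\bar C$ satisfy the same bound. Since $\|E-E_*\|_T\prec\sqrt{n_*}$, Lemma~\ref{lem-lip} and \eqref{shift} give it for $\bar Q$. The other components follow from \eqref{balance} and the observation after Definition~\ref{def-fluid}.
\end{proof}

\subsection{Proof of Theorem \ref{th-lln}}

Fix $T$ and condition on the data. Then $n/N$ is bounded and $\Lambda\le U(T)$. Theorem~\ref{th-main} with $p=8$ gives $\PP(\Delta>N^{3/4})=O(N^{-2})$, so $\Delta/N\to0$ almost surely. The norm $\|\cdot\|_\Kol$ controls test functions of bounded variation. It therefore suffices to prove convergence of the fluid solutions. We mark with a superscript $N$ the quantities belonging to the $N$th data divided by $N$.

The functions $x\mapsto f(x+t)\bar G(x+t)/\bar G(x)$, $t\le T$, are uniformly bounded. On each compact subinterval of $[0,H^s)$ they have uniformly bounded variation, and they are equicontinuous there if $G$ is continuous. By tightness and the assumed convergence of $\nu_0^N$, the first term of \eqref{nu} converges uniformly in $t$. In particular $\gamma_N=\|\bar c^N-\bar c\|_T\to0$. The same argument applies to the first term of \eqref{eta}.

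Next we show that the hypotheses of Lemma~\ref{lem-lip} on $A$ and $\pi$ hold in both directions with some $\delta_N\to0$. By bounded convergence, it suffices to choose $\sigma_N\to0$ such that the two integrands in \eqref{piclose} tend to zero for a.e.\ $x\in(0,A(T))$. Write
\[
 \pi(x,t)=1\wedge\frac{\PP(r\ge t-\zeta(x))}{\beta(x)},\qquad\beta(x)=\PP(r>-\zeta(x))>0 .
\]
Suppose that $G^r$ has no atom in $[0,\infty)$, and take $\sigma_N=0$. We have $A^N\to A$ outside a countable set, so $\zeta^N\to\zeta$ a.e. Uniform continuity of $G^r$ gives the claim.

Otherwise take $\sigma_N=\sup_{s\le T}|A^N(s)-A(s)|$, which tends to zero by assumption. For fixed $x$ and large $N$,
\[
 \zeta(x-\sigma_N)\le\zeta^N(x)\le\zeta(x+\sigma_N),\qquad\zeta(x)\le\zeta^N(x+\sigma_N)\le\zeta(x+2\sigma_N).
\]
Thus, in both directions, the numerator at the shifted label is the larger one. All the denominators converge to $\beta(x)$ at continuity points of the monotone function $\beta$. The claim follows in this case too.

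Let $\theta_N(t)=\sup_{s\le t}|\bar C^N(s)-\bar C(s)|$. By \eqref{fluid} and Lemma~\ref{lem-lip}, $\theta_N\le\gamma_N+7\delta_N+G*\theta_N$. By \eqref{renew}, $\theta_N(T)\to0$. Lemma~\ref{lem-lip} then gives uniform convergence of $\bar K^N$ and $\bar Q^N$. The other components converge by \eqref{balance}, \eqref{nu} and \eqref{eta}. \qed

\subsection{Proof of Theorem \ref{th-lower}}

(1) Let $r=\infty$, let all customers arrive at time $1$, and let $T=n+1$. Let a service have length $n+1$ (a long service) with probability $\varepsilon$, and length $1$ otherwise. If $n<4N$, use $N$ customers and $\varepsilon=1/2$. Then $X(T)$ is $\Bin(N,1/2)$, and the claim holds.

If $n\ge4N$, use $n$ customers and $\varepsilon=2N/n$. Let $Y$ be the rank of the $N$th long service in $v_1,v_2,\dots$. By induction, $s_k\le k$ for $k\le Y\wedge n$. Hence $X(T)=N+n-Y$ on $\{Y\le n\}$. Since $\E Y=n/2$, this event has probability at least $1/2$.

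For $\varepsilon\le1/2$ we have $\sup_j\PP(\Bin(j,\varepsilon)=N-1)\lesssim N^{-1/2}$. Indeed, if $j\varepsilon\ge N/4$ the variance is at least $N/8$, and otherwise Chebyshev's inequality applies for $N\ge2$. So there is a universal $\alpha$ with
\[
 \PP(Y=y)=\varepsilon\,\PP(\Bin(y-1,\varepsilon)=N-1)\le\alpha\sqrt N/n\quad\text{for all }y.
\]
Consequently $\PP(|X(T)-x|>u)\ge1/2-(2u+1)\alpha\sqrt N/n$. If $n/\sqrt N\ge8\alpha$, this is at least $1/4$ for $u=n/(16\alpha\sqrt N)$. Only finitely many pairs $(n,N)$ remain, and for each of them $X(T)$ is nondegenerate.

(2) Let $N$ customers arrive at time $1$, and $N/2$ at each of the times $2,\dots,T$. Then $\cL E\le N$. Hence $\bar C=N+G*E$ and $\bar\kappa(x)=x\wedge E(T)$ solve the fluid equations, and $\bar R=0$.

Let $\ell_t$ be the number of customers who renege at the integer time $t$, and let $\iota_t$ be the number of servers then left idle. We have $\iota_1=0$, $\iota_t\le N/2$ and $\ell_t\iota_t=0$. For $t\ge2$, the conditional law of $\ell_t-\iota_t$ given the past is that of $\Bin(N-\iota_{t-1},1/2)-N/2$. It follows that
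\[
 \E(\ell_t+\iota_t)=\E|\ell_t-\iota_t|\gtrsim\sqrt N,\qquad\E\ell_t=\E\iota_t-\tfrac12\E\iota_{t-1}.
\]
Summing the second relation gives $\E R(T)\ge\frac12\sum_{t=2}^T\E\iota_t$. Hence $3\,\E R(T)\ge\sum_{t=2}^T\E(\ell_t+\iota_t)\gtrsim T\sqrt N$. \qed

\begin{remark}\label{rem-dep}
Dependence between a customer's service and patience times is raised as a question in \cite{KR,MP}. The uniform estimate does not extend to it. Let $(r,v)$ equal $(0.3,2N)$ or $(0.15,N)$, each with probability $1/2$. Give the initial services the ages $N,\dots,2N-1$, so that one server is freed at each time $k=1,\dots,N$. Let two customers arrive at $k-0.2$ and one at $k-0.1$.

The server freed at $k$ takes a customer of the second type exactly when all three customers are of that type. Hence $X(2N)$ is $\Bin(N,7/8)$. In a fluid model in which the types arrive in their mean proportions, a unit mass of the first type is at the head of the queue at each time $k$, so $\bar X(2N)=N$. The error is of order $N$, although $n=4N$ and $U(2N)\le3$. The joint law here depends on $N$, so the example concerns only the uniform estimate and not limits under a fixed law.
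\end{remark}

\appendix
\section{Identification with the hazard rate equations}\label{app}

Let $N=1$, and suppose that $G$ and $G^r$ have densities, with hazard rates $h^s$ and $h^r$. Let $F_s^{-1}(y)=\inf\{x\ge0:\bar\eta_s[0,x]\ge y\}$. By \cite[Theorem 3.5]{KR}, the equations of \cite[Definition 3.3]{KR} hold if the following conditions are satisfied:
\begin{enumerate}
\item[(a)] \eqref{nu} and \eqref{eta} hold, and $\langle h^s,\bar\nu_\cdot\rangle$ and $\langle h^r,\bar\eta_\cdot\rangle$ are locally integrable;
\item[(b)] $1-\langle1,\bar\nu_t\rangle=(1-\bar X(t))^+$ and $\bar Q(t)=(\bar X(t)-1)^+\le\langle1,\bar\eta_t\rangle$;
\item[(c)] $\bar K=Q_0+E-\bar Q-\bar R$ and $\bar X=\bar X(0)+E-\bar D-\bar R$, where
\begin{equation}\label{haz}
 \bar D(t)=\int_0^t\langle h^s,\bar\nu_u\rangle\,du,\qquad
 \bar R(t)=\int_0^t\!\int_0^{\bar Q(s)}h^r(F_s^{-1}(y))\,dy\,ds .
\end{equation}
\end{enumerate}

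Fubini's theorem, applied to \eqref{nu} and \eqref{eta}, gives (a) and the formula for $\bar D$. The balance equations in (c) follow from \eqref{balance}. By \eqref{fluid} and \eqref{nu}, $\langle1,\bar\nu_t\rangle=1-\bar C(t)+\bar K(t)\le1$, with equality if $\bar Q(t)>0$. This gives the two identities in (b).

The map $x\mapsto s-\zeta(x)$ is nonincreasing. By \eqref{def-pi} and \eqref{eta}, it sends the measure $\pi(x,s)\,dx$ on $(\bar B(s),A(s)]$ to the leftmost part of $\bar\eta_s$ of mass $\bar Q(s)$. This gives the inequality in (b), and also
\begin{equation}\label{push}
 \int_{\bar B(s)}^{A(s)}h^r(s-\zeta(x))\,\pi(x,s)\,dx=\int_0^{\bar Q(s)}h^r(F_s^{-1}(y))\,dy .
\end{equation}

It remains to prove the formula for $\bar R$. Let $\tau(x)=\inf\{t\in[0,T]:\bar C(t)>\bar\kappa(x)\}$. We claim that $\bar\kappa'(x)=\pi(x,\tau(x))$ for a.e.\ $x$ with $\tau(x)<\infty$. Since $\pi(x,\cdot)$ is continuous on $[0,\infty)$, this follows from \eqref{incl} when $\bar C^{-1}$ is continuous at $\bar\kappa(x)$. On the preimage of the countably many other values, $\bar\kappa'=0$ a.e., and the lower bound in \eqref{incl} forces $\pi(x,\tau(x))=0$.

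Now $\tau(x)\le t$ for $x<\bar B(t)$, and $\tau(x)\ge t$ for $\bar B(t)<x\le A(t)$. Therefore
\[
 \bar R(t)=\int_0^{A(t)}\bigl(1-\pi(x,t\wedge\tau(x))\bigr)dx
 =\int_0^{A(t)}\!\!\int_0^t\one\{a(x)\le s<\tau(x)\}\,h^r(s-\zeta(x))\,\pi(x,s)\,ds\,dx .
\]
Up to a null set, the indicator is that of $\{\bar B(s)<x\le A(s)\}$. Fubini's theorem and \eqref{push} give the second formula in \eqref{haz}. This completes the proof of Theorem~\ref{th-wp}.

\end{document}
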